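\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\KK}{\mathfrak K}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{stm}[1]{\par\medskip\noindent\textsc{#1.}\ \itshape}{\par\medskip}
\newenvironment{dfn}[1]{\par\medskip\noindent\textsc{#1.}\ }{\par\medskip}

\begin{document}
\title[Jacobi pairs and the equations of motion]{Jacobi pairs and the quantum
mechanical equations of motion for an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenblum's uniqueness theorem for the Bose-like oscillator is extended from the
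harmonic potential to every continuously differentiable potential on the line.
All irreducible solutions of the equations of motion in which the force is not
the zero operator are listed, without repetition. They are the Schr\"odinger
pair, a one parameter family of Dunkl pairs for each center of symmetry of the
potential, and two further families when the potential has more than one center
of symmetry. In one of these, which is associated with the Jacobi weight, the
spectrum of the momentum can have a gap.
\end{abstract}
\maketitle

\section{Introduction}

The equations of motion of a particle on the line, with position $Q$, momentum
$P$ and real potential $V\in C^1(\R)$, are
\[
 i[H,Q]=P,\qquad i[P,H]=V'(Q),\qquad\text{where } H=\half P^2+V(Q). \tag{EM}
\]
Wigner \cite{W} asked whether they force $i[P,Q]=1$, and found that they do not
for the harmonic oscillator or the free particle; see also Putnam \cite{P}.
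Yang \cite{Y} realized the oscillator solutions by means of a reflection. In the
form due to Dunkl \cite{D} they act on $L^2(\R,|x|^{2\mu}dx)$, $\mu>-\half$, by
\[
 Q_\mu\phi(x)=x\phi(x),\qquad
 iP_\mu\phi(x)=\phi'(x)+\mu\,\frac{\phi(x)-\phi(-x)}{x}.
\]
We call $(P_\mu,Q_\mu)$ a \emph{Dunkl pair}. For $\mu=0$ it is the
\emph{Schr\"odinger pair}. The physical theory is described in \cite{OK}.

Rosenblum \cite[5.1]{R} formulated (EM) for every $V\in C^1(\R)$. His main result
\cite[Theorem 5.12]{R} says that for $V(x)=\half x^2$ every irreducible solution
other than $P=Q=0$ is a Dunkl pair. The proof rests on the creation and
annihilation operators. Regniers and Van der Jeugt \cite{RV} treat other quadratic
Hamiltonians by means of $\mathfrak{osp}(1|2)$. For a general even potential
Junker \cite{J} starts from the ansatz $iP\phi(x)=\phi'(x)-f(x)\phi(-x)$ and
notes that (EM) forces $f(x)=\mu/x$.

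We classify the solutions for every $V\in C^1(\R)$. No ansatz is made, and
nothing is assumed about spectra or multiplicities. The potential need not be
analytic, confining or semibounded, and it may be constant on intervals. Our
domain conditions, given in 3.1, hold for every oscillator in the sense of
\cite{R}. Call $a$ a \emph{mirror} of $V$ if $V(2a-x)=V(x)$ for all $x$. The
irreducible solutions with $V'(Q)\ne0$ turn out to depend only on the set of
mirrors. If there is no mirror, the Schr\"odinger pair is the only one. Each
mirror contributes the Dunkl pairs centered there. If there are two mirrors, as
for the pendulum $V(x)=-\cos x$, this is not all. There are also \emph{Jacobi
pairs}, in which $Q$ is multiplication by $x$ on
$L^2(\R,|\sin\frac x2|^{2\mu}|\cos\frac x2|^{2\nu}dx)$ and
\[
 iP\phi(x)=\phi'(x)+\sum_{n\in\Z}k_n\,\frac{\phi(x)-\phi(2n\pi-x)}{x-n\pi},
 \qquad k_n:=\begin{cases}\mu,&n\text{ even},\\ \nu,&n\text{ odd},\end{cases}
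 \tag{1.1}
\]
and a three parameter family of \emph{complementary pairs}. Up to translation and
scaling there is nothing else. This is our main result, Theorem 5.5. The
irreducible solutions with $V'(Q)=0$ are solutions for the free particle. For
many potentials, including all confining ones, they are just the classical
equilibria. In general they involve arbitrary functions, and we characterize
them in 5.4 without listing them.

Sums over the reflections of an affine Weyl group occur in Cherednik \cite{C2},
and related Dunkl operators in \cite{BFV}. The algebra (2.1.1) below is, up to
normalization, the circle Jacobi algebra of Vinet and Zhedanov \cite{VZ}. Its
representation by Jacobi polynomials is found there, and goes back to
Cherednik's trigonometric operator \cite{C1}, \cite{KB}. We have not seen these
objects used to solve (EM). Besides standard spectral theory \cite{RS}, we use
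von Neumann's uniqueness theorem, Mackey's imprimitivity theorem, and
Rosenblum's theorem itself.

Section 2 constructs the new pairs, and section 3 sets down the equations of
motion. In section 4 a limit of large momentum shows that $P$ can link a point
where $V'\neq0$ only with its mirror images. Section 5 contains the
classification.

Inner products are linear in the first variable. A bounded operator
\emph{intertwines} two selfadjoint operators if it intertwines their unitary
groups, and irreducibility and equivalence are understood accordingly. For any
pair $(P,Q)$ we write
\[
 U_\xi:=e^{i\xi Q},\qquad E_\xi:=U_{-\xi}PU_\xi-P-\xi,\qquad
 v_\xi(y):=2\int_0^\xi e^{-2i\tau y}\,d\tau .
\]

\section{Jacobi pairs and complementary pairs}

\begin{dfn}{2.1 Definition}
i) Let $\mu,\nu\in\R$. A \textbf{$(\mu,\nu)$-triple} $(Y,s_0,s_1)$ consists of a
selfadjoint operator and two unitary involutions on a separable Hilbert space
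$\KK$ such that, with equality of domains,
\[
 s_0Ys_0=-Y+(\mu+\nu)s_0,\qquad s_1Ys_1=-Y-1-(\mu-\nu)s_1. \tag{2.1.1}
\]
Put $Z:=s_0s_1$ and $s_j:=s_0Z^j$, $j\in\Z$. Then $s_jZ=Z^{-1}s_j$,
$Z^{-1}s_jZ=s_{j+2}$, and
\[
 Z^{-1}YZ=Y+1+(\mu-\nu)s_1+(\mu+\nu)s_2. \tag{2.1.2}
\]
Note that $(Y,-s_0,-s_1)$ is a $(-\mu,-\nu)$-triple and $(-Y-\half,s_1,s_0)$ is a
$(\mu,-\nu)$-triple. These operations generate a group of four \textbf{sign
changes}.

ii) Given $\lambda$, put $y_j:=\half(j+\lambda)$ for even $j$,
$y_j:=-\half(j+1+\lambda)$ for odd $j$, and
\[
 \alpha_j:=\frac{\mu+(-1)^j\nu}{j+\lambda},\qquad \rho_j:=(1-\alpha_j^2)^{1/2}.
\]
On an orthonormal basis $\{e_j\}$ set $Ye_j=y_je_j$ and
\[
 se_{j-1}=-\alpha_je_{j-1}+\rho_je_j,\qquad se_j=\rho_je_{j-1}+\alpha_je_j,
 \tag{2.1.3}
\]
where $s=s_0$ for even $j$ and $s=s_1$ for odd $j$. The \textbf{Jacobi triple} is
obtained by taking
\[
 \mu,\nu>-\half,\qquad \lambda=\mu+\nu,
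\]
with basis $\{e_j\}_{j\ge0}$, with (2.1.3) for $j\ge1$, and with $s_0e_0=e_0$. The
\textbf{complementary triple} has basis $\{e_j\}_{j\in\Z}$ and
\[
 \mu,\nu>0,\qquad \mu+\nu<\lambda<1-|\mu-\nu|. \tag{2.1.4}
\]
In both cases $|\alpha_j|<1$ whenever (2.1.3) is used, the $y_j$ are distinct, and
(2.1.1) is checked on the $2\times2$ blocks.
\end{dfn}

\begin{stm}{2.2 Theorem}
The triples in 2.1 ii) are irreducible. If $\mu,\nu>0$, every irreducible
$(\mu,\nu)$-triple with $\dim\KK>1$ is equivalent to exactly one of the following:
a complementary triple, or a triple obtained by a sign change from a Jacobi triple
with parameters $(\pm\mu,\pm\nu)$.
\end{stm}

\begin{proof}
The first statement holds because $Y$ has simple eigenvalues and $\rho_j\ne0$.

Both relations (2.1.1) have the form $Xs+sX=2\beta$, with $(X,s,2\beta)$ equal to
$(Y,s_0,\mu+\nu)$ or $(Y+\half,s_1,\nu-\mu)$. Such a relation implies that $s$
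commutes with $X^2$. Hence in an irreducible triple $\cos2\pi Y$ is a scalar, and
$Y$ has an eigenvector. If $Xe=xe$ and $\|e\|=1$, then
\[
 x\ip{se}{e}=\beta,\qquad\text{so}\quad|\beta|\le|x|. \tag{2.2.1}
\]
If $x=0$, then $\beta=0$ and $s$ preserves $\ker X$. If $x\ne0$, then
$e':=se-(\beta/x)e$ satisfies $Xe'=-xe'$ and $\|e'\|^2=1-\beta^2/x^2$. Thus, as
long as $e'\neq0$, each of $e_{j-1},e_j$ determines the other so that (2.1.3)
holds.

Suppose first that no eigenvector of $Y$ is an eigenvector of $s_0$ or $s_1$. Then
$0$ and $-\half$ are not eigenvalues of $Y$, and the set of eigenvalues is stable
under $y\mapsto-y$ and $y\mapsto-1-y$. So there is an eigenvalue $\lambda/2$ with
$0<\lambda<1$. Its eigenvector $e_0$ generates a chain $\{e_j\}_{j\in\Z}$, which is
orthonormal and, by irreducibility, complete. The inequalities $|\alpha_0|<1$ and
$|\alpha_{-1}|<1$ are (2.1.4). The scalar $\cos 2\pi Y=\cos\pi\lambda$ determines
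$\lambda$.

Otherwise, after a sign change, $Y$ has a unit eigenvector $e_0$ with $s_0e_0=e_0$.
Let $\mu,\nu$ now denote the new parameters, and put $\lambda=\mu+\nu$. By (2.2.1),
$Ye_0=\half\lambda e_0$. If $\lambda=-1$, then $\ker(Y+\half)$ is preserved by
$s_1$, and $s_0=1$ on it by (2.2.1); this forces $\dim\KK=1$. So $\lambda\ne-1$.
Since $\dim\KK>1$ we have $\rho_1>0$, that is, $(1+2\mu)(1+2\nu)>0$. Applying
(2.2.1) to $e_1$ and $s_0$ gives $|\lambda|\le|\lambda+2|$, so $\lambda\ge-1$.
Hence $\mu,\nu>-\half$, the chain continues for all $j\ge1$, and we have the Jacobi
triple.

In a Jacobi triple exactly one of the four equations $s_0e=\pm e$, $s_1e=\pm e$ is
solved by an eigenvector of $Y$, and in a complementary triple none is. The sign
changes permute these equations simply transitively. This gives uniqueness.
\end{proof}

\begin{dfn}{2.3 Definition}
i) For a unitary $Z$ on $\KK$ let $\HH_Z$ be the space of functions $f:\R\to\KK$
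with $f(\theta-1)=Zf(\theta)$ and $\|f\|^2=\int_0^1\|f(\theta)\|^2d\theta<\infty$.
Put
\[
 Q:=i\,d/d\theta,\quad\text{so}\quad U_\xi f(\theta)=f(\theta-\xi),
 \qquad Tf(\theta):=e^{-2\pi i\theta}f(\theta).
\]
We use the \emph{imprimitivity theorem} \cite[Chapter 6]{F} in this form. A
strongly continuous unitary group $U_\xi$ and a unitary $T$ with
$U_{-\xi}TU_\xi=e^{-2\pi i\xi}T$ are equivalent to those on some $\HH_Z$. The
bounded operators $\HH_Z\to\HH_{Z'}$ that intertwine $T$ and all $U_\xi$ are the
constant operators $f(\theta)\mapsto Xf(\theta)$ with $XZ=Z'X$.

ii) Suppose $Z=s_0s_1$ is a product of unitary involutions, and $\mu,\nu\in\R$. Put
\[
 J_nf(\theta):=e^{-2\pi in\theta}s_0f(-\theta),\qquad\text{so that}\quad
 J_n^2=1,\quad J_nQJ_n=2n\pi-Q .
\]
Let $S(\theta)$ be the step function that vanishes on $(0,\half)$ and jumps by
$(\mu+(-1)^j\nu)s_j$ at $\theta=j/2$, $j\in\Z$.

iii) The \textbf{pair of a triple} $(Y,s_0,s_1)$ is $(P,Q)$ on $\HH_Z$, where
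\[
 Pf(\theta):=P_\theta f(\theta),\qquad P_\theta:=Y+\theta+S(\theta). \tag{2.3.1}
\]
By (2.1.2), $P_{\theta+1}=Z^{-1}P_\theta Z$, so $P$ is a well defined selfadjoint
operator. By (2.1.1),
\[
 P_{0+}=Y,\quad P_{0-}=-s_0Ys_0,\qquad
 P_{\frac12-}=Y+\half,\quad P_{\frac12+}=-s_1(Y+\half)s_1. \tag{2.3.2}
\]
The triples in 2.1 ii) give the \textbf{Jacobi pair} $(P_{\mu,\nu},Q_{\mu,\nu})$ and
the \textbf{complementary pair} $(P_{\mu,\nu,\lambda},Q_{\mu,\nu,\lambda})$.
\end{dfn}

\begin{stm}{2.4 Lemma}
In the setting of 2.3 ii), let $k_n$ be as in (1.1), $\xi>0$ and $f\in\dom Q$. Then,
with convergence in norm,
\[
 \sum_{n\in\Z}k_n\,v_\xi(Q-n\pi)J_nf=\bigl(S(\cdot+\xi)-S(\cdot)\bigr)f. \tag{2.4.1}
\]
For the pair of a triple, the operator on the right is the closure of $E_\xi$.
\end{stm}

\begin{proof}
Put $f_l=1_{[l,l+1)}(Q)f$, so that $\sum\|f_l\|<\infty$. For fixed $l$ the vectors
$v_\xi(Q-n\pi)J_nf_l=J_nv_\xi(n\pi-Q)f_l$ are orthogonal, and
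$\sum_n|v_\xi(n\pi-x)|^2$ is bounded in $x$. So the series converges. Its $n$th term
is the function
\[
 \bigl(\mu+\nu+(-1)^n(\mu-\nu)\bigr)\int_0^\xi
 e^{-2\pi in(\theta+\tau)}s_0f(-\theta-2\tau)\,d\tau .
\]
Since $f$ is continuous, Fej\'er's theorem shows that for almost every $\theta$ the
Ces\`aro sum is $\sum_{\theta<j/2<\theta+\xi}(\mu+(-1)^j\nu)s_0f(\theta-j)$. Finally
$s_0f(\theta-j)=s_jf(\theta)$. The last statement follows from (2.3.1).
\end{proof}

Thus (2.4.1) is an integrated form of the commutation relation
$i[P,Q]=1+2\sum k_nJ_n$.

\begin{stm}{2.5 Theorem}
Triples related by a sign change have equivalent pairs. If $\mu,\nu>0$, the
intertwiners between the pairs of two $(\mu,\nu)$-triples are the constant operators
that intertwine the triples. In particular Jacobi and complementary pairs are
irreducible.
\end{stm}

\begin{proof}
The first sign change does not alter the pair. By (2.3.2) the second is implemented
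by $f\mapsto s_1f(\cdot+\half)$.

An intertwiner $X$ of the pairs intertwines $E_\xi$. If $0<\xi<\half$, then
$E_\xi^2$ is multiplication by a scalar function which equals $(\mu+\nu)^2$ precisely
on $(-\xi,0)+\Z$. So $X$ intertwines the indicator functions of these sets and of
their translates, and hence $T$. Therefore $X$ is constant and intertwines $Z$. It
intertwines $Y$ because it intertwines $P$, and $s_0$ because it intertwines $E_\xi$.
The converse is clear.
\end{proof}

\begin{stm}{2.6 The Jacobi pair in the position representation}
Let $\omega(x):=|\sin\frac x2|^{2\mu}|\cos\frac x2|^{2\nu}$. The Jacobi pair is
equivalent to a pair on $L^2(\R,\omega\,dx)$ in which $Q$ is multiplication by $x$,
and $P$ is given on $C_c^\infty(\R)$ by (1.1), summed symmetrically. The spectrum of
$P$ is $\{\pm r:r\ge\half(\mu+\nu)\}$.
\end{stm}

\begin{proof}
On $\KK=L^2(\R/2\pi\Z,\omega\,dx)$ put $s_0u(x)=u(-x)$ and $s_1u(x)=e^{-ix}u(-x)$, so
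that $Z=e^{ix}$. With $m(x):=i\bigl((\mu+\nu)e^{-ix}+\mu-\nu\bigr)/(2\sin x)$, let
$Y$ be Cherednik's operator
\[
 Yu=-i\Bigl(u'+\frac{\omega'}{2\omega}u\Bigr)+m\,s_0u
   =-iu'+\half(\mu+\nu)u-m\,(u-s_0u).
\]
It preserves the trigonometric polynomials of degree at most $n$, for every $n$. It
is symmetric on them, because $\overline{m(-x)}=m(x)$ and the boundary terms at
distance $\epsilon$ from $0$ and $\pi$ are $O(\epsilon^{1+2\mu})$ and
$O(\epsilon^{1+2\nu})$. So its closure is selfadjoint. The identities
$m(x)+m(-x)=\mu+\nu$ and $e^{ix}m(x)+e^{-ix}m(-x)=\nu-\mu$ give (2.1.1). As in 2.2
the constant function generates a Jacobi triple. This fills $\KK$, since it is
invariant under $Z^{\pm1}$.

The formula $\phi(x)=\int_{-1/2}^{1/2}e^{i\theta x}f(\theta)(x)\,d\theta$ identifies
$\HH_Z$ with $L^2(\R,\omega\,dx)$, and $Q$ with $x$. We have
$\sum k_n/(x-n\pi)=\omega'/2\omega$. The boundedly convergent Fourier series
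\[
 \sum_n\frac{e^{2\pi in\theta}}{x-n\pi}=\frac{e^{i(2\theta-1)x}}{\sin x},
 \qquad 0<\theta<1,
\]
shows that $ie^{-2i\theta x}\sum k_ne^{2\pi in\theta}/(x-n\pi)$ equals $m(x)$ for
$0<\theta<\half$, and $m(x)-\mu-\nu$ for $-\half<\theta<0$. So the operator $P$ of
(1.1) sends $e^{i\theta x}u$ to $e^{i\theta x}P_\theta u$ for smooth periodic $u$.
Now integrate in $\theta$. The spectrum is read off from (2.3.1), (2.3.2) and the
values $y_j$.
\end{proof}

\section{The equations of motion}

As in von Neumann's theorem, some condition on domains is needed. For example, $x$
and $-i\,d/dx$ on $L^2(0,1)$ satisfy (EM) on $C_c^\infty(0,1)$ for every smooth $V$.
Following the practice of commutator theory \cite{ABG}, we read $i[H,Q]$ as the
derivative of the energy along the group $U_\xi$. The potential energy contributes
nothing to this derivative, and the kinetic energy contributes nothing to $[P,H]$.

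\begin{dfn}{3.1 Definition}
Let $P,Q$ be selfadjoint operators on $\HH$. The \textbf{support} of a vector is the
support of its spectral measure for $Q$. Let $\D$ be the set of compactly supported
vectors in $\dom P$. The pair $(P,Q)$ is a \textbf{solution for $V$} if the following
hold.

(I) Every $U_\xi$ maps $\dom P$ into itself, and
\[
 \frac{d}{d\xi}\,\half\|PU_\xi\psi\|^2=\ip{PU_\xi\psi}{U_\xi\psi},
 \qquad\psi\in\dom P.
\]

(II) $V(Q)$ maps $\D$ into itself, and
\[
 i\ip{V(Q)\phi}{P\psi}-i\ip{P\phi}{V(Q)\psi}=\ip{V'(Q)\phi}{\psi},
 \qquad\phi,\psi\in\D .
\]
For $b>0$ the pair $(bP,(Q-a)/b)$ is then a solution for $V(a+bx)$. We call this a
\textbf{rescaling}.
\end{dfn}

Write $C_b^1$ for the functions $g\in C^1(\R)$ with $g$ and $g'$ bounded.

\begin{stm}{3.2 Equivalent forms of the first equation}
Consider the statement
\[
 g(P)\dom Q\subseteq\dom Q\quad\text{and}\quad [Q,g(P)]=ig'(P)\text{ on }\dom Q.
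 \tag{3.2.1}
\]
Then (I) holds if and only if (3.2.1) holds for all even $g\in C_b^1$, and if and
only if it holds for all $g(p)=\cos sp$, $s\in\R$.
\end{stm}

\begin{proof}
The $g\in C_b^1$ satisfying (3.2.1) form an algebra, closed under bounded pointwise
convergence of $g$ and $g'$. Suppose it contains $g_0(p)=(1+p^2)^{-1}$. Then it
contains $F\circ g_0$ for $F\in C^1[0,1]$, hence all even $C^1$ functions that are
constant near $0$ and near infinity, hence all even $g\in C_b^1$. Since
$g_0(p)=\int_0^\infty e^{-s}\cos sp\,ds$, the last two conditions are equivalent.

Assume (I), and put $q_\xi(\phi,\psi)=\ip{PU_\xi\phi}{PU_\xi\psi}+\ip\phi\psi$. For
$\psi\in\dom P$ the function $PU_\xi\psi$ has continuous norm, so it is weakly
continuous, and therefore continuous. With $R=g_0(P)$ and $R_\xi=U_{-\xi}RU_\xi$,
polarization of (I) gives
\[
 \ip{(R_\xi-R)\phi}{\psi}=(q_0-q_\xi)(R_\xi\phi,R\psi)
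 =-2\int_0^\xi\ip{U_\tau R_\xi\phi}{PU_\tau R\psi}\,d\tau .
\]
Differentiating at $\xi=0$, with $\phi,\psi\in\dom Q$, yields (3.2.1) for $g_0$.

Conversely (3.2.1) gives, first for $\psi\in\dom Q$ and then for all $\psi$,
\[
 \ip{g(P)U_\xi\psi}{U_\xi\psi}=\ip{g(P)\psi}{\psi}
 +\int_0^\xi\ip{g'(P)U_\tau\psi}{U_\tau\psi}\,d\tau. \tag{3.2.2}
\]
Take $\psi\in\dom P$ and $g=p^2/(1+p^2/n)$, for which $|g'|\le1+g$. Gronwall's
inequality and monotone convergence show that $U_\xi\psi\in\dom P$, with
$\|PU_\xi\psi\|$ locally bounded. Hence $\ip{PU_\xi\psi}{U_\xi\psi}$ is continuous,
and (I) follows on letting $n\to\infty$ in (3.2.2).
\end{proof}

In particular, let $\gamma$ be real, odd, bounded and continuous, and let $g'=\gamma$.
Then (I) implies
\[
 e^{ig(P)}Qe^{-ig(P)}=Q+\gamma(P). \tag{3.2.3}
\]

Put $\B_r:=1_{[-r,r]}(P)\HH$ and $\B:=\bigcup_{r>0}\B_r$. Let $\HH^k$ be $\dom P^k$
with the norm $\|\psi\|_k=\|(1+|P|)^k\psi\|$. Let $\T$ be the set of compactly
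supported vectors in $\bigcap_k\HH^k$. For open $O\subseteq\R$, let $\D(O)$ and
$\T(O)$ consist of the vectors in $\D$ and $\T$ with support in $O$.

\begin{stm}{3.3 Consequences of the first equation}
Assume (I). Then
\[
 U_\xi\B_r\subseteq\B_{r+|\xi|}. \tag{3.3.1}
\]
If $u\in C_c^\infty(\R)$, then $u(Q)$ is bounded on every $\HH^k$, and
$u(Q/n)\to u(0)$ strongly there. Thus smooth functions of $Q$ preserve $\D$ and $\T$,
the space $\T$ is dense in $\HH^k$, and $\T(O)$ is dense in $1_O(Q)\HH$. Moreover
\[
 i\ip{PQ\phi}{P\psi}-i\ip{P\phi}{PQ\psi}=2\ip{P\phi}{\psi},\qquad\phi,\psi\in\D.
 \tag{3.3.2}
\]
\end{stm}

\begin{proof}
We use the energy estimate for finite propagation speed; compare \cite{Ch}. Let
$F\ge0$ be smooth and nondecreasing, bounded together with its derivatives, and zero
precisely on $(-\infty,r]$. Let $\psi\in\B_r$, $\xi\ge0$ and $\psi_\xi=U_{\pm\xi}\psi$.
By (3.2.2),
\[
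 \frac d{d\xi}\ip{F(|P|-\xi)\psi_\xi}{\psi_\xi}
 =\ip{(\pm\sgn P-1)F'(|P|-\xi)\psi_\xi}{\psi_\xi}\le0 .
\]
This proves (3.3.1). Consequently $\|1_{|P|>r+|\xi|}U_\xi\psi\|\le\|1_{|P|>r}\psi\|$
for all $\psi$ and all $r>0$, and therefore
$\|U_\xi\psi\|_k\le(1+|\xi|)^k\|\psi\|_k$. By (3.3.1), $U_\xi\psi$ is continuous in
$\HH^k$ for $\psi\in\B$, hence for $\psi\in\HH^k$. The statements about $u$ follow
from $u(Q/n)=\int\hat u(\xi)U_{\xi/n}\,d\xi$. The same formula shows that for
$\phi\in\D$ the function $U_\xi\phi$ is differentiable in $\HH^1$. So (I) and
polarization give (3.3.2).
\end{proof}

From now on we often write $u$ for $u(Q)$.

\begin{stm}{3.4 Lemma}
Let $(P,Q)$ be a solution, $F\in C^1(\R)$ bounded, and $\phi\in\D$. Then
$F(V)\phi\in\D$ and
\[
 PF(V)\phi=F(V)P\phi-iF'(V)V'\phi. \tag{3.4.1}
\]
\end{stm}

\begin{proof}
By (II) and induction on the degree,
$\ip{F(V)\phi}{P\psi}=\ip{P\phi}{\overline F(V)\psi}-i\ip{F'(V)V'\phi}{\psi}$ for
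polynomials $F$ and $\phi,\psi\in\D$. Approximation on compact sets extends this to
$F\in C^1$. Now use the boundedness of $F$ and the fact that $\D$ is a core for $P$.
\end{proof}

A \emph{Bose-like oscillator} \cite[5.1]{R} consists of selfadjoint $P,Q,H$ such that
$\Sg:=\bigcup_n1_{(-n,n)}(H)\HH$ is an invariant space of analytic vectors for all
three, on which (EM) holds with $V(x)=\half x^2$. The Dunkl pairs are irreducible
Bose-like oscillators, and the least eigenvalue of $H$ is $\mu+\half$
\cite[3.7, 5.12]{R}.

\begin{stm}{3.5 Theorem}
i) Every Bose-like oscillator is a solution for every even $V\in C^1(\R)$.

ii) The pair of any triple is a solution for every even $V\in C^1(\R)$ of period $2\pi$.
\end{stm}

\begin{proof}
i) On $\Sg$ we have $[Q,P^2]=2iP$, so $[Q,P^{2n}]=2inP^{2n-1}$. For $\phi,\psi\in\Sg$
the function
\[
 \ip{\cos(sP)\phi}{Q\psi}-\ip{\cos(sP)Q\phi}{\psi}+is\ip{\sin(sP)\phi}{\psi}
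\]
is real analytic in $s\in\R$ and has zero Taylor series at $0$. By Nelson's theorem
$\Sg$ is a core for $Q$, so 3.2 gives (I). The same argument applies to the pair
$(Q,-P)$, and shows that
\[
 w\dom P\subseteq\dom P,\qquad[P,w]=-iw'\qquad\text{for all even }w\in C_b^1.
 \tag{3.5.1}
\]
Taking $w=V$ on a large interval gives (II).

ii) Let $g\in C_b^1$ be even. Then $s_0$ commutes with $g(Y)$, and $s_1$ with
$g(Y+\half)$. So by (2.3.2), $g(P_\theta)$ has no jumps. Off $\half\Z$ its strong
derivative is $g'(P_\theta)$. This gives (3.2.1), and hence (I).

Put $B=(\mu-\nu)s_1+(\mu+\nu)s_2$, so that $ZB=BZ^{-1}$. By (2.1.2), $[Y,Z]=Z(1+B)$
and $[Y,Z^{-1}]=-(1+B)Z^{-1}$. Thus
\[
 [Y,Z+Z^{-1}]=Z-Z^{-1}. \tag{3.5.2}
\]
Now $U_1$ acts as $Z$, and $S(\theta)$ commutes with $Z+Z^{-1}$. So $[P,w]=-iw'$ on
$\dom P$ for $w=\cos x$, hence for polynomials in $\cos x$, hence for $V$, which is
the $C^1$ limit of its Fej\'er means.
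\end{proof}

\begin{stm}{3.6 Remark}
Suppose $V\in C_b^1$, as is the case for periodic potentials. Then every solution
obeys the Heisenberg equations on all of $\mathcal F:=\dom P\cap\dom Q$. That is,
$e^{-itH}$ preserves $\mathcal F$, and $Q(t)=e^{itH}Qe^{-itH}$,
$P(t)=e^{itH}Pe^{-itH}$ satisfy $\dot Q=P$, $\dot P=-V'(Q)$ strongly on $\mathcal F$.
\end{stm}

\begin{proof}
By (3.2.1) and a cutoff, $G_t=e^{-itP^2/2}$ is a strongly continuous group on
$\mathcal F$ with $G_{-t}QG_t=Q+tP$. By 3.4, $V$ is bounded on $\mathcal F$. Put
$V_t=G_{-t}VG_t$. For $\psi\in\mathcal F$ the vector $u_t=G_{-t}e^{-itH}\psi$ then
solves $\dot u_t=-iV_tu_t$ in $\mathcal F$. Differentiate $P(t)\psi=e^{itH}G_tPu_t$ and
$Q(t)\psi=e^{itH}G_t(Q+tP)u_t$, using $[P,V_t]=-iG_{-t}V'G_t$ and $[Q+tP,V_t]=0$.
\end{proof}

\section{Mirrors}

In this section $V$ is not constant, and $(P,Q)$ is a solution for $V$.

\begin{dfn}{4.1 Notation}
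Put $\Omega:=\{x:V'(x)\ne0\}$ and $\sigma_ax:=2a-x$. The set $\Lambda$ of mirrors is
stable under $\sigma_a$ for $a\in\Lambda$, and twice the difference of two mirrors is
a period of $V$. So $\Lambda$ is empty, a point, or an arithmetic progression. It is
disjoint from $\Omega$. The group generated by the $\sigma_a$, $a\in\Lambda$, permutes
the components of $\Omega$ freely, since reflections reverse the sign of $V'$.

Let $\D':=\{\phi\in\dom P\cap\dom Q:Q\phi\in\dom P\}$, which contains $\D$. The
commutator $i[P,Q]$ is represented by the form
\[
 c(\phi,\psi):=i\ip{PQ\phi}{\psi}-i\ip{P\phi}{Q\psi},\qquad\phi\in\D',\ \psi\in\dom Q.
\]
It is Hermitian on $\D'$, and continuous in $\psi$ for the graph norm of $Q$.
\end{dfn}

\begin{stm}{4.2 Lemma}
Let $F,\gamma$ be real, bounded and continuous, with $\gamma$ odd. Put
$V_\gamma(x):=V\bigl(x+\gamma(V'(x))\bigr)$. Then for $\phi,\psi\in\D$,
\begin{gather*}
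 c(\phi,F(V_\gamma)\psi)=\overline{c(\psi,F(V_\gamma)\phi)}, \tag{4.2.1}\\
 c(\phi,V'\psi)+\overline{c(\psi,V'\phi)}=2\ip{V'\phi}{\psi}. \tag{4.2.2}
\end{gather*}
If $V'(Q)\ne0$, the spectrum of $Q$ is $\R$.
\end{stm}

\begin{proof}
If $F\in C^1$, then (3.4.1) gives $c(F(V)\phi,\psi)=c(\phi,F(V)\psi)$. So $X=F(V)$
satisfies
\[
 c(\phi,X\psi)=\overline{c(\psi,X\phi)} \tag{4.2.3}
\]
on $\D$. This extends to continuous $F$ by approximation. It then extends to
$\phi,\psi\in\D'$ by the cutoffs $u(Q/n)$ of 3.3.

For $t>0$ let $G_t=e^{-ig_t(P)}$, where $g_t'(p)=\gamma(p/t)$, and let $W_t=e^{itV}$.
By (3.2.3), $G_t$ preserves $\D'$ and $\dom Q$, and $c(G_t\phi,G_t\psi)=c(\phi,\psi)$.
By (3.4.1), $W_t$ preserves $\D$ and
\[
 W_t^*PW_t\phi=P\phi+tV'\phi,\qquad\phi\in\D. \tag{4.2.4}
\]
Hence $c(W_t\phi,W_t\psi)=c(\phi,\psi)$ for $\phi\in\D$, $\psi\in\dom Q$. It follows
that (4.2.3) holds on $\D$ for
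\[
 X_t:=W_t^*G_t^*F(V)G_tW_t=(F\circ V)(Q+\Gamma_t),\qquad
 \Gamma_t:=\gamma(t^{-1}W_t^*PW_t).
\]
Let $t\to\infty$. Since $\D$ is a core for $V'(Q)$, (4.2.4) shows that
$t^{-1}W_t^*PW_t\to V'(Q)$ in the strong resolvent sense. So
$\Gamma_t\to\gamma(V'(Q))$ strongly. Thus $Q+\Gamma_t\to Q+\gamma(V'(Q))$ in the
strong resolvent sense, and $X_t\to F(V_\gamma)$ strongly. The identity
\[
 QX_t\psi=X_t(Q+\Gamma_t)\psi-\Gamma_tX_t\psi
\]
shows that $X_t\psi$ converges in the graph norm of $Q$. This proves (4.2.1).

To get (4.2.2), insert $W_t\phi$ and $W_t\psi$ in (3.3.2), use (4.2.4), and compare
the coefficients of $t$.

Each $Q+\Gamma_t$ is unitarily equivalent to $Q$, so the spectrum of the limit lies in
that of $Q$. If $x\in\Omega$ belongs to the spectrum of $Q$, then so does
$x+\gamma(V'(x))$, which is an arbitrary real number.
\end{proof}

\begin{stm}{4.3 Theorem}
If $\phi\in\D(\Omega)$, then
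$\supp P\phi\subseteq\supp\phi\cup\bigcup_{a\in\Lambda}\sigma_a(\supp\phi)$.
\end{stm}

\begin{proof}
Let $x\in\Omega$, and let $y$ differ from $x$ and from all $\sigma_ax$, $a\in\Lambda$.
We first find disjoint open intervals $I\ni x$ and $I'\ni y$ such that $c=0$ on
$\D(I)\times\D(I')$.

If $V_\gamma(x)\ne V_\gamma(y)$ for some $\gamma$, choose $F$ so that $F\circ V_\gamma$
is $0$ near $x$ and $1$ near $y$, and apply (4.2.1). Suppose instead that
$V_\gamma(x)=V_\gamma(y)$ for all $\gamma$. If $|V'(y)|\ne|V'(x)|$, we could take
$\gamma(V'(y))=0$ and $\gamma(V'(x))$ arbitrary, and $V$ would be constant. So
$V'(y)=\pm V'(x)$, and
\[
 V(x+s)=V(y\pm s)\qquad\text{for all }s\in\R .
\]
The lower sign would make $\half(x+y)$ a mirror. Hence $y-x$ is a period. Take a small
$I$ and $I'=I+y-x$. There is a bounded continuous $F$ with $V'=F\circ V$ on $I\cup I'$.
Then (4.2.1), with $\gamma=0$, and (4.2.2) give $c(\phi,V'\psi)=0$ for $\phi\in\D(I)$,
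$\psi\in\D(I')$. But $V'\D(I')$ is dense in $1_{I'}(Q)\HH$, where $c(\phi,\cdot)$ is
bounded. So again $c=0$ on $\D(I)\times\D(I')$.

For $\phi\in\D(I)$ and $\psi\in\D(I')$, the derivative of $\ip{PU_\xi\phi}{U_\xi\psi}$
is $c(U_\xi\phi,U_\xi\psi)=0$. Therefore $\ip{PU_\xi\phi}{\psi}=\ip{U_\xi P\phi}{\psi}$,
and so $\ip{Pu\phi}{\psi}=\ip{uP\phi}{\psi}$ for $u\in C_c^\infty$. Taking $u=1$ on
$\supp\phi$ and $u=0$ on $\supp\psi$ gives $\ip{P\phi}{\psi}=0$. A partition of unity
completes the proof.
\end{proof}

\begin{dfn}{4.4 The local form of $P$}
The space $\T(\Omega)$ is the algebraic direct sum of the $\T(I)$, where $I$ runs over
the components of $\Omega$. For $\phi\in\T(I)$ and $a\in\Lambda$ put
\[
 L\phi:=1_I(Q)P\phi,\qquad K_a\phi:=1_{\sigma_aI}(Q)P\phi,\qquad M_a:=-i(Q-a)K_a .
\]
By 4.3 the indicator functions may be replaced by smooth cutoffs. So these operators
map $\T(\Omega)$ into itself, $L$ and $K_a$ are symmetric, and
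\[
 P\phi=L\phi+\sum_{a\in\Lambda}K_a\phi, \tag{4.4.1}
\]
an orthogonal sum for $\phi\in\T(I)$. Given $u\in C^\infty(\Omega)$, there is a bounded
$F\in C^1$ with $F\circ V=u$ near $\supp\phi$. Then $F\circ V=u\circ\sigma_a$ on
$\sigma_a(\supp\phi)$, so (3.4.1) yields
\[
 Lu=uL-iu',\qquad K_au=(u\circ\sigma_a)K_a. \tag{4.4.2}
\]
It follows that $M_a$ is symmetric, and that
\[
 E_\xi\phi=\sum_a\bigl(e^{-2i\xi(Q-a)}-1\bigr)K_a\phi=\sum_av_\xi(Q-a)M_a\phi,
 \qquad\phi\in\T(\Omega). \tag{4.4.3}
\]
We call the mirror $a$ \textbf{active} if $M_a\ne0$.
\end{dfn}

\begin{stm}{4.5 Lemma}
For $a,b\in\Lambda$ the following hold on $\T(\Omega)$:
\[
 M_aL=-LM_a,\qquad M_aM_b=M_{2a-b}M_a,\qquad M_aK_b=-K_{2a-b}M_a. \tag{4.5.1}
\]
\end{stm}

\begin{proof}
By (4.4.2), $LQ=QL-i$ and $K_aQ=QK_a-2iM_a$. We insert these in (3.3.2), and split the
inner products according to the components of $\Omega$. For $\phi\in\T(I)$ and
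$\psi\in\T(\sigma_aI)$ only $I$ and $\sigma_aI$ contribute, and we get
$\ip{M_a\phi}{L\psi}+\ip{L\phi}{M_a\psi}=0$. This is the first identity.

Next let $d\ne0$ be a difference of two mirrors, and let $\psi\in\T(I+2d)$. Only the
components $\sigma_bI=\sigma_{b+d}(I+2d)$ contribute, and we get
\[
 \sum_{b\in\Lambda}\bigl(\ip{M_b\phi}{K_{b+d}\psi}+\ip{K_b\phi}{M_{b+d}\psi}\bigr)=0 .
\]
Put $N_b:=M_{b+d}M_b$ and $r_b(x):=(x-b)^{-1}-(x-b+d)^{-1}$. The last equation is the
case $k=0$ of
\[
 \sum_b\ip{N_b\,r_b^{(k)}(Q)\phi}{\psi}=0. \tag{4.5.2}
\]
Since $N_b$ commutes with $L$, the case $k+1$ follows from the case $k$, applied to
$(\phi,L\psi)$ and $(L\phi,\psi)$.

There are complex measures $m_b$ on $\supp\phi$ with $\int u\,dm_b=\ip{N_bu\phi}{\psi}$
for smooth $u$, and
\[
 \|m_b\|\le\|M_b\phi\|\,\|M_{b+d}\psi\|\le C(1+b^2)\|K_b\phi\|\,\|K_{b+d}\psi\|.
\]
By (4.4.1) the measure $m:=\sum|m_b|/(1+b^2)$ is finite. Write $m_b=h_bm$, and replace
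$\phi$ by $u\phi$ in (4.5.2). We find that for $m$-almost every $x$,
\[
 \sum_b\frac{|h_b(x)|}{1+b^2}<\infty\qquad\text{and}\qquad
 \sum_bh_b(x)\,r_b^{(k)}(x)=0\quad\text{for all }k .
\]
For such an $x$ the meromorphic function $z\mapsto\sum_bh_b(x)r_b(z)$ vanishes
identically. Its residue at $b$ is $h_b(x)-h_{b+d}(x)$. Hence $N_b=N_{b+d}$, which is
the second identity with $a=b+d$. The third follows from the second and (4.4.2).
\end{proof}

So far nothing is known on the critical set of $V$, which may be large. The next lemma
carries identities across it.

\begin{stm}{4.6 Unique continuation}
Let $\N:=\{\eta\in\B:\eta\perp\T(\Omega)\}$. The closure of $\N$ reduces $P$ and $Q$,
and $V'(Q)=0$ on it. In particular $\N=0$ if the solution is irreducible and
$V'(Q)\ne0$.
\end{stm}

\begin{proof}
$\N$ consists of the $\eta\in\B$ with $1_\Omega(Q)\eta=0$. It is invariant under $U_\xi$
by (3.3.1). It is invariant under $P$, since $\ip{P\eta}{\phi}=\ip{\eta}{P\phi}=0$ for
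$\phi\in\T(\Omega)$, by (4.4.1). The power series for $e^{isP}\eta$ converges for
$\eta\in\B$, so the closure of $\N$ is invariant under $e^{isP}$.
\end{proof}

\section{The classification}

In 5.1--5.3, $(P,Q)$ is an irreducible solution with $V'(Q)\ne0$. Thus $\HH$ is
separable and $\N=0$.

\begin{stm}{5.1 Structure Theorem, I}
If no mirror is active, $(P,Q)$ is equivalent to the Schr\"odinger pair. If $a$ is the
only active mirror, $(P,Q-a)$ is equivalent to a Dunkl pair.
\end{stm}

\begin{proof}
$E_\xi$ is symmetric on $\dom P$ and maps $\B$ into $\B$. If no mirror is active, it
annihilates $\T(\Omega)$ by (4.4.3), so $E_\xi\B\subseteq\N=0$. Since $\B$ is a core,
$U_{-\xi}PU_\xi=P+\xi$. This is the Weyl relation, and von Neumann's theorem applies.

In the second case we may take $a=0$. Let $w(x)=\cos sx$. The skew symmetric operator
$[P,w]+iw'$ maps $\B$ into $\B$, and annihilates $\T(\Omega)$ by (4.4.1) and (4.4.2).
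So it vanishes on $\B$, and hence on $\dom P$. Applying 3.2 to $(Q,-P)$ gives (3.5.1).
Consequently $P\T\subseteq\T$ and $[P,Q^2]=-2iQ$ on $\T$. Also $[Q,P^2]=2iP$ on $\T$,
by (3.3.2).

Let $H$ be the form sum $\half(P^2+Q^2)$. We claim that $\T$ is a core for $H$. Let
$\psi\in\dom H$, and let $w\in C_c^\infty$ be real and even. By (3.5.1) and 3.3,
\[
 \ip{Pw\psi}{P\phi}=\ip{2wH\psi-Q^2w\psi-i(w'P+Pw')\psi}{\phi},\qquad\phi\in\T .
\]
So $w\psi\in\HH^2$ and $Hw\psi=wH\psi-\tfrac i2(w'P+Pw')\psi$. Take $w(x)=u(x/n)$ with
$u(0)=1$. By 3.3, $w\psi\to\psi$ in the graph norm of $H$. Each $w\psi$ is a limit in
$\HH^2$ of vectors in $\T$ with supports in a fixed compact set. This proves the claim.

Put $A_\pm=Q\pm iP$. On $\T$ we have $HA_\pm=A_\pm(H\mp1)$. Let
$\psi\in\Sg_n:=1_{[0,n]}(H)\HH$. Then
$\ip{A_\pm\psi}{H\phi}=\ip{A_\pm(H\mp1)\psi}{\phi}$ for $\phi\in\T$, so by the claim
$HA_\pm\psi=A_\pm(H\mp1)\psi$. Also $\|P\psi\|^2+\|Q\psi\|^2\le2n\|\psi\|^2$. Hence
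$\|H^kA_\pm\psi\|=O((n+1)^k)$ as $k\to\infty$. So $P$ and $Q$ map $\Sg_n$ into
$\Sg_{n+1}$, with norm at most $\sqrt{2n}$. It follows that $\bigcup\Sg_n$ is an
invariant space of analytic vectors, and that $(P,Q,H)$ is an irreducible Bose-like
oscillator. Since $Q\ne0$, \cite[Theorem 5.12]{R} applies.
\end{proof}

\begin{stm}{5.2 Lemma}
Suppose $\Lambda$ is infinite and $a$ is active. There are a number $k(a)>0$ and a
unitary involution $J(a)$ such that
\[
 J(a)PJ(a)=-P,\qquad J(a)QJ(a)=2a-Q,\qquad M_a=k(a)J(a)\text{ on }\T(\Omega).
\]
\end{stm}

\begin{proof}
Rescale so that $\Lambda=\pi\Z$. Consider the subspace
\[
 \mathcal G:=\{(\eta,\zeta)\in\B\oplus\B:
 \ip{\zeta}{\phi}=\ip{\eta}{M_a\phi}\text{ for all }\phi\in\T(\Omega)\}.
\]
We first show that $\mathcal G\ne0$. For $\eta\in\B$ the vector
$\zeta:=\int_0^1e^{-2i\xi a}U_\xi E_1U_\xi\eta\,d\xi$ lies in $\B$, by (3.3.1). We have
$U_{-\xi}M_bU_{-\xi}=e^{-2i\xi b}M_b$ and $\int_0^1e^{2i\xi(a-b)}d\xi=\delta_{ab}$. So
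(4.4.3) gives $\ip{\zeta}{\phi}=\ip{\eta}{v_1(Q-a)M_a\phi}$. The operator
$v_1(Q-a)^*$ preserves $\B$, again by (3.3.1). It is not zero, because $v_1(x-a)$ has
no zeros in $\Omega$. Thus $(v_1(Q-a)^*\eta,\zeta)$ is a nonzero element of
$\mathcal G$ for some $\eta$.

By (3.3.1) and (4.4.2), $\mathcal G$ is invariant under $U_\xi\oplus e^{i\xi(2a-Q)}$.
It is invariant under $P\oplus(-P)$, because for $(\eta,\zeta)\in\mathcal G$, (4.4.1)
and (4.5.1) give
\[
 \ip{P\eta}{M_a\phi}=-\ip{\eta}{M_aL\phi}-\sum_b\ip{\eta}{M_aK_b\phi}
 =-\ip{\zeta}{P\phi}.
\]
Hence $\overline{\mathcal G}$ is invariant under $e^{isP}\oplus e^{-isP}$.

The spaces $\{\zeta:(0,\zeta)\in\overline{\mathcal G}\}$ and
$\{\eta:(\eta,0)\in\overline{\mathcal G}\}$ reduce $P$ and $Q$. They are orthogonal to
$\T(\Omega)$ and to $M_a\T(\Omega)$ respectively, so both are zero. Thus
$\overline{\mathcal G}$ is the graph of a closed injective operator $X$. Its domain and
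range are nonzero and invariant, hence dense. The operator $X^*X$ commutes with both
unitary groups, so it is a scalar. Therefore $X=kJ$, where $k>0$ and $J$ is a unitary
intertwining $(P,Q)$ with $(-P,2a-Q)$, and $M_a=kJ^*$ on $\T(\Omega)$. By
irreducibility $J^2$ is a scalar, and it equals $1$ since $M_a^2\ge0$.
\end{proof}

\begin{stm}{5.3 Structure Theorem, II}
If at least two mirrors are active, the active mirrors form an arithmetic progression.
Rescale it to $\pi\Z$. Then $(P,Q)$ is equivalent to the pair of an irreducible
$(\mu,\nu)$-triple with $\dim\KK>1$, where $\mu=k(0)$ and $\nu=k(\pi)$.
\end{stm}

\begin{proof}
Let $a,b$ be active. By (4.5.1) and 5.2, $2a-b$ is active, $k(2a-b)=k(b)$, and
$J(a)J(b)=J(2a-b)J(a)$ on $\T(\Omega)$. The two sides of the last equation differ by a
scalar factor, by irreducibility, so it holds on $\HH$. A closest pair of active mirrors
therefore generates all of them, and we may assume that they are $\pi\Z$. Then
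$k(n\pi)=k_n$ and $J(n\pi)=T^nJ(0)$, where $T:=J(\pi)J(0)$.

We have $TP=PT$ and $U_{-\xi}TU_\xi=e^{-2\pi i\xi}T$. By the imprimitivity theorem we
may assume that $\HH=\HH_Z$, with $Q$ and $T$ as in 2.3. The map
$f\mapsto(J(0)f)(-\,\cdot)$ from $\HH_Z$ to $\HH_{Z^{-1}}$ intertwines $T$ and $U_\xi$.
So $J(0)f(\theta)=s_0f(-\theta)$, where $s_0$ is a unitary involution with
$s_0Z=Z^{-1}s_0$. With $s_1:=s_0Z$ we are in the setting of 2.3 ii), and $J(n\pi)=J_n$.

Let $\xi>0$ and $f\in\B_r\cap\dom Q$. Each $v_\xi(Q-n\pi)J_n$ is selfadjoint and maps
$\B_r$ into $\B_{r+2\xi}$. So
\[
 E_\xi f-\sum_nk_n\,v_\xi(Q-n\pi)J_nf
\]
lies in $\B$, and by (4.4.3) it is orthogonal to $\T(\Omega)$. By 4.6 it is zero. Now
$\B\cap\dom Q$ is a core for $P$, since it contains $g(P)\dom Q$ for even
$g\in C_c^\infty$. Hence (2.4.1) gives
\[
 U_{-\xi}PU_\xi=P+\xi+S(\cdot+\xi)-S(\cdot). \tag{5.3.1}
\]

Since $P$ commutes with $T$, it is given by a measurable field of selfadjoint operators
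$P_\theta$ on $\KK$, with $P_{\theta+1}=Z^{-1}P_\theta Z$. By (5.3.1) the field
$P_\theta-\theta-S(\theta)$ is unchanged, almost everywhere, by each translation.
Fubini's theorem, applied to its resolvent, shows that it equals one selfadjoint
operator $Y$ almost everywhere. This is (2.3.1). The relation $J_0PJ_0=-P$ gives
$P_{-\theta}=-s_0P_\theta s_0$, and hence $P_{1-\theta}=-s_1P_\theta s_1$, for almost
every $\theta$. For $0<\theta<\half$ these are the relations (2.1.1).

The triple is irreducible by 2.5. If $\dim\KK=1$, then $U_1=\pm1$. The spectrum of $Q$
would lie in $\pi\Z\subseteq\Lambda$, contrary to $V'(Q)\ne0$.
\end{proof}

\begin{stm}{5.4 Solutions with zero force}
The irreducible solutions with $V'(Q)=0$ are the irreducible pairs that satisfy (I) and
for which the spectrum of $Q$ lies in one of the sets
$C_h:=\{x:V(x)=h,\ V'(x)=0\}$. If $C_h$ is bounded above or bounded below, the only such
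pairs for that $h$ are the equilibria: $\HH=\mathbb C$, $P=0$, $Q\in C_h$.
\end{stm}

\begin{proof}
If $V'(Q)=0$, then by (3.4.1) $\arctan V(Q)$ commutes with $P$, so $V(Q)$ is a scalar.
Conversely (II) is trivial if the spectrum of $Q$ lies in $C_h$. By (3.2.3),
$Q+t\arctan P$ is unitarily equivalent to $Q$ for every real $t$. If $Q$ is semibounded,
this forces $P=0$.
\end{proof}

For other potentials no finite list of parameters can be expected. On $L^2(\R,dp)$ take
$P=p$ and $Qf(p)=if'(p)+h(p)f(-p)$, where $h$ is even, bounded and positive. By 3.2 this
pair satisfies (I), and it determines $h$, since $(i[P,Q]-1)^2=4P^2h(P)^2$. If $|h-m|\le1$
for a constant $m>1$, the spectrum of $Q$ misses $(1-m,m-1)$. For large $m$ these pairs
are thus solutions, with zero force, for any given $V$ of compact support.

\begin{stm}{5.5 Representation Theorem}
Let $V\in C^1(\R)$ be real and not constant. Up to unitary equivalence, the irreducible
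solutions for $V$ with $V'(Q)\ne0$ are exactly the following.
\begin{itemize}
\item[i)] The Schr\"odinger pair.
\item[ii)] The pairs $(P_\mu,\ a+Q_\mu)$, where $a$ is a mirror, $\mu>-\half$ and
$\mu\ne0$.
\item[iii)] The pairs $(\frac\pi dP_{\mu,\nu},\ a+\frac d\pi Q_{\mu,\nu})$, where $a$ and
$a+d$ are mirrors, $0\le a<d$, $\mu,\nu>-\half$ and $\mu\nu\ne0$.
\item[iv)] The pairs $(\frac\pi dP_{\mu,\nu,\lambda},\ a+\frac d\pi Q_{\mu,\nu,\lambda})$,
where $a,d$ are as in iii), $\mu,\nu>0$ and $\mu+\nu<\lambda<1-|\mu-\nu|$.
\end{itemize}
No two pairs in this list are equivalent.
\end{stm}

\begin{proof}
By 5.1, 5.3, 2.2 and 2.5, every irreducible solution with $V'(Q)\ne0$ is in the list. In
iii) and iv), $a+d\Z$ is the set of active mirrors.

Conversely, the Schr\"odinger pair is a solution for every $V$, and the other pairs are
solutions by 3.5 and rescaling. All are irreducible, by \cite{R} and 2.5. To see that
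$V'(Q)\ne0$, it suffices to show that $Q$ has spectrum $\R$. This is clear in i) and ii).
For the pair of an irreducible triple, suppose $\sin Q=0$, that is, $Z=Z^{-1}$. Then $Z$
commutes with $s_0$, $s_1$ and, by (3.5.2), with $Y$. So $Z=\pm1$, and (2.1.2) makes $s_0$
a scalar. Hence $\dim\KK=1$. Thus $\sin Q\ne0$ for Jacobi and complementary pairs, and 4.2,
applied to the potential $\cos x$, shows that $Q$ has spectrum $\R$.

It remains to distinguish the pairs. The operators $M_a$ are preserved by unitary
equivalence. In i) no mirror is active. In ii), by (3.5.1), no mirror other than $a$ is
active. The least eigenvalue of $P^2+(Q-a)^2$ is $1+2\mu$. This determines $\mu$ and
separates the pair from i), so by 5.1 the mirror $a$ is active.

For a Jacobi or complementary pair, compare (2.4.1) with (4.4.3) on each component of
$\Omega$. This shows that $M_{n\pi}=k_nJ_n$, and that no other mirror is active. So in iii)
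and iv) the active mirrors are $a+d\Z$, and the pair determines $a$, $d$, $|\mu|$ and
$|\nu|$. When these agree, make both parameters positive by a sign change. Then 2.5 and 2.2
show that equivalent pairs are the same member of the list.
\end{proof}

\begin{stm}{5.6 Corollary}
Let $V\in C^1(\R)$ be real and not constant. Then $V$ has no mirror if and only if every
solution, irreducible or not, is the direct sum of a solution with $V'(Q)=0$ and of copies
of the Schr\"odinger pair.
\end{stm}

\begin{proof}
If there is no mirror, then $E_\xi\B\subseteq\N$ as in 5.1. By 4.6 the Weyl relation holds
on the reducing subspace $\N^\perp$, and von Neumann's theorem applies there. If there is a
mirror, use 5.5 ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} W. O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-Groups,
Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.
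\bibitem{BFV} V. M. Buchstaber, G. Felder and A. P. Veselov, \emph{Elliptic Dunkl operators,
root systems, and functional equations}, Duke Math. J. 76 (1994), 885--911.
\bibitem{C1} I. Cherednik, \emph{A unification of Knizhnik--Zamolodchikov and Dunkl operators
via affine Hecke algebras}, Invent. Math. 106 (1991), 411--431.
\bibitem{C2} I. Cherednik, \emph{Elliptic quantum many-body problem and double affine
Knizhnik--Zamolodchikov equation}, Comm. Math. Phys. 169 (1995), 441--461.
\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of
hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.
\bibitem{D} C. F. Dunkl, \emph{Differential-difference operators associated to reflection
groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.
\bibitem{F} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.
\bibitem{J} G. Junker, \emph{Hidden supersymmetry in Wigner--Yang quantum mechanics},
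arXiv:2608.04503.
\bibitem{KB} T. H. Koornwinder and F. Bouzeffour, \emph{Nonsymmetric Askey--Wilson polynomials
as vector-valued polynomials}, arXiv:1006.1140.
\bibitem{OK} Y. Ohnuki and S. Kamefuchi, \emph{Quantum Field Theory and Parastatistics},
University of Tokyo Press, 1982.
\bibitem{P} C. R. Putnam, \emph{The quantum-mechanical equations of motion and commutation
relations}, Phys. Rev. 83 (1951), 1047--1048.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I, II,
IV, Academic Press, 1972--1978.
\bibitem{RV} G. Regniers and J. Van der Jeugt, \emph{Wigner quantization of some
one-dimensional Hamiltonians}, arXiv:1011.2305.
\bibitem{R} M. Rosenblum, \emph{Generalized Hermite polynomials and the Bose-like oscillator
calculus}, Oper. Theory Adv. Appl. 73 (1994), 369--396; arXiv:math/9307224.
\bibitem{VZ} L. Vinet and A. Zhedanov, \emph{The CMV bispectrality of the Jacobi polynomials
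on the unit circle}, arXiv:2412.11031.
\bibitem{W} E. P. Wigner, \emph{Do the equations of motion determine the quantum mechanical
commutation relations?}, Phys. Rev. 77 (1950), 711--712.
\bibitem{Y} L. M. Yang, \emph{A note on the quantum rule of the harmonic oscillator},
Phys. Rev. 84 (1951), 788--790.
\end{thebibliography}
\end{document}
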